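# A short proof of the Coppersmith–Rhoades–VanderKam formula for de Bruijn sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coppersmith, Rhoades and VanderKam counted binary de Bruijn sequences by the Hamming distance between their feedback function and a fixed linear function. We give a short, self-contained proof of their formula. We perturb the linear function at random and average the determinant $\det(I-zP)$ of the resulting permutation matrix $P$. Adding rows in pairs makes the rows independent, so the average passes inside the determinant. The proof needs no spanning trees, no Matrix Tree Theorem and no prior count of de Bruijn sequences.

## 1. Introduction

### The theorem

Fix $n\ge1$. Call the elements $x=(x_0,\dots,x_{n-1})$ of $V=\mathbb F_2^n$ *states*. A function $g\colon\mathbb F_2^{n-1}\to\mathbb F_2$ defines the recursion
$$x_{i+n}=x_i+g(x_{i+1},\dots,x_{i+n-1}).$$
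One step of the recursion is the permutation $\pi_g$ of $V$ given by
$$\pi_g(b,w)=(w,\;b+g(w)),\qquad b\in\mathbb F_2,\ w\in\mathbb F_2^{n-1}.$$

The sequences satisfying the recursion, up to shift, correspond to the cycles of $\pi_g$. Let $C(g)$ be the set of these cycles. For $c\in C(g)$, let $|c|$ be its length and let $d(c)$ be the number of states $x\in c$ with $x_0=1$. Thus $d(c)$ is the number of ones in a least period of the sequence.

The recursion generates a de Bruijn sequence of order $n$ exactly when $\pi_g$ is a single cycle. We then call $g$ *de Bruijn*. Write $\operatorname{wt}(g+\ell)$ for the number of inputs at which $g$ and $\ell$ differ, and put
$$G(\ell;y)=\sum_{g\text{ de Bruijn}}y^{\operatorname{wt}(g+\ell)}.$$

**Theorem 1** (Coppersmith, Rhoades and VanderKam [3, Theorem 1.1]). *For every linear function $\ell\colon\mathbb F_2^{n-1}\to\mathbb F_2$ (with constant term $0$),*
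$$G(\ell;y)=2^{-n}\prod_{c\in C(\ell),\ c\ne\{0\}}\Big((1+y)^{d(c)}-(1-y)^{d(c)}\Big).$$

The fixed point $\{0\}$ is the only cycle with $d(c)=0$. In [3] it is included in the product with the factor $1$.

### Previous work

Setting $y=1$ gives the count $2^{2^{n-1}-n}$ of Flye Sainte-Marie [5] and de Bruijn [4]. When $\ell$ generates a sequence of period $2^n-1$, the coefficient of $y^3$ was found by Helleseth and Kløve [7], and the whole polynomial by Fryers (see [3]). Fryers' formula is quoted and applied in [2, 10].

To my knowledge, the only previous proof of Theorem 1 is the one in [3]. It has three stages.

1. The rooted spanning trees of the de Bruijn graph are partitioned into classes indexed by de Bruijn sequences, and each class is counted with weights. The known numbers of trees and of de Bruijn sequences are used to show that every tree lies in a class.
2. The weighted Matrix Tree Theorem and a lemma on cofactors express the sum over trees through a characteristic polynomial.
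3. That polynomial is computed with characters. The answer involves the cycles of a second, "Galois" register, and a cited correspondence matches these with the cycles of the original, "Fibonacci" register.

### What is new

We replace stages 1 and 2 by a row operation. We keep the characters of stage 3, an idea due to Fryers and [3], but index them so that no second register appears. The argument proves the following stronger identity, which involves all feedback functions and not only the de Bruijn ones.

**Theorem 2.** *Let $\ell$ be linear, let $0\le p\le 1$, and put $t=1-2p$. Form a random function $g$ by flipping each value of $\ell$ independently with probability $p$. Then, as polynomials in $z$,*
$$\mathbb E\prod_{c\in C(g)}\big(1-z^{|c|}\big)=\prod_{c\in C(\ell)}\big(1-t^{d(c)}z^{|c|}\big).\tag{1}$$

Here $t^0=1$, also when $t=0$. Theorem 1 is the first-order term of (1) at $z=1$.

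## 2. The proof

We use one elementary determinant twice. Suppose an operator $T$ acts on a finite basis $(v_x)$ by $Tv_x=\omega_x v_{\sigma(x)}$, where $\sigma$ is a permutation and the $\omega_x$ are scalars. Then
$$\det(I-zT)=\prod_{\text{cycles }c\text{ of }\sigma}\Big(1-z^{|c|}\prod_{x\in c}\omega_x\Big).\tag{2}$$
Indeed, $I-zT$ has one diagonal block for each cycle. The block of a cycle $c$ of length $r$ has determinant $1+(-1)^{r-1}\prod_{x\in c}(-z\omega_x)$.

### Proof of Theorem 2

Let $P_g$ be the real $V\times V$ matrix whose row $x$ has a $1$ in column $\pi_g(x)$ and zeros elsewhere. Let $M=\mathbb E\,P_g$. We show that both sides of (1) equal $\det(I-zM)$.

**The left side.** By (2), applied to the transpose of $P_g$, the left side is $\mathbb E\det(I-zP_g)$.

The states $(0,w)$ and $(1,w)$ are sent by $\pi_g$ to $(w,0)$ and $(w,1)$, in an order decided by $g(w)$. So the sum of rows $(0,w)$ and $(1,w)$ of $I-zP_g$ does not depend on $g$.

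Let $R$ be the matrix, of determinant $1$, that adds row $(0,w)$ to row $(1,w)$ for every $w$. In $R(I-zP_g)$, row $(1,w)$ is not random and row $(0,w)$ depends only on $g(w)$. The rows are therefore independent. Each term in the expansion of a determinant takes one entry from each row, so
$$\mathbb E\det\big(R(I-zP_g)\big)=\det\big(R(I-zM)\big).$$
Since $\det R=1$, this says that
$$\mathbb E\det(I-zP_g)=\det(I-zM).\tag{3}$$

**The right side.** Write $\ell=a_1x_1+\dots+a_{n-1}x_{n-1}$, and put $a_n=1$ and $A=\pi_\ell$. Then $Ax=(x_1,\dots,x_n)$, where $x_n$ is determined by
$$a_1x_1+\dots+a_nx_n=x_0.\tag{4}$$
Define a symmetric bilinear form on $V$ by
$$\langle x,u\rangle=\sum_{i,j\ge0,\ i+j<n}a_{i+j+1}\,x_iu_j .$$
Its matrix has ones on the antidiagonal and zeros below it, so the form is nondegenerate. Hence the functions $\chi_u(x)=(-1)^{\langle x,u\rangle}$, for $u\in V$, are the $2^n$ distinct characters of $V$. They are orthogonal, so they form a basis of $\mathbb R^V$.

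Shifting the index $i$, and applying (4) to the terms with $j=0$, gives
$$\langle Ax,u\rangle=\sum_{i\ge1,\ j\ge0,\ i+j\le n}a_{i+j}\,x_iu_j\;=\;x_0u_0+\sum_{i,j\ge1,\ i+j\le n}a_{i+j}\,x_iu_j .$$
The last expression is symmetric in $x$ and $u$. Thus $\langle Ax,u\rangle=\langle x,Au\rangle$, that is, $\chi_u(Ax)=\chi_{Au}(x)$.

Let $e=(0,\dots,0,1)$, so that $\langle e,u\rangle=u_0$. The state $\pi_g(x)$ is $Ax$ with probability $1-p$ and $Ax+e$ with probability $p$. Therefore
$$
\begin{aligned}
(M\chi_u)(x)&=(1-p)\,\chi_u(Ax)+p\,\chi_u(Ax+e)\\
&=\big(1-p+(-1)^{u_0}p\big)\,\chi_u(Ax)\;=\;t^{u_0}\,\chi_{Au}(x),
\end{aligned}
$$
where the exponent $u_0$ is read as the integer $0$ or $1$. The product of the weights $t^{u_0}$ around a cycle $c$ of $A$ is $t^{d(c)}$. By (2), $\det(I-zM)$ is the right side of (1). ∎

### Proof of Theorem 1

Divide (1) by $1-z$ and let $z\to1$. On the left, a function $g$ with two or more cycles contributes $0$, and a de Bruijn function contributes $\lim_{z\to1}(1-z^{2^n})/(1-z)=2^n$. On the right, the division removes the factor of the cycle $\{0\}$. Hence
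$$2^n\,\Pr(g\text{ is de Bruijn})=\prod_{c\in C(\ell),\ c\ne\{0\}}\big(1-t^{d(c)}\big).$$

Given $y>0$, take $p=y/(1+y)$, so that $t=(1-y)/(1+y)$. Each function $g$ then has probability $y^{\operatorname{wt}(g+\ell)}/(1+y)^{2^{n-1}}$, and so
$$\frac{2^n\,G(\ell;y)}{(1+y)^{2^{n-1}}}=\prod_{c\in C(\ell),\ c\ne\{0\}}\frac{(1+y)^{d(c)}-(1-y)^{d(c)}}{(1+y)^{d(c)}}.$$
Exactly $2^{n-1}$ states have $x_0=1$, so $\sum_c d(c)=2^{n-1}$ and the denominators cancel. This proves the formula for all $y>0$, and hence as an identity of polynomials. ∎

## 3. Remarks

**An example.** Take $n=2$ and $\ell=0$. The functions $g=0$, $x_1$, $1+x_1$ and $1$ have cycle lengths $(1,1,2)$, $(1,3)$, $(1,3)$ and $(4)$ respectively. The cycles of $\ell$ are the periodic sequences with periods $0$, $1$ and $01$. With $q=1-p$ and $t=q-p$, identity (1) reads
$$q^2(1-z)^2(1-z^2)+2pq(1-z)(1-z^3)+p^2(1-z^4)=(1-z)(1-tz)(1-tz^2).$$
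Dividing by $1-z$ and letting $z\to1$ leaves $4p^2=(1-t)^2$. This corresponds to $G(0;y)=y^2$.

**Comparison with the original proof.** The short derivation of (3), together with the limit $z\to1$, replaces Sections 2 and 3 of [3] and their eight numbered statements. The identity $\langle Ax,u\rangle=\langle x,Au\rangle$ replaces the Galois–Fibonacci correspondence. The only background used is the basic properties of determinants, the orthogonality of the characters of $\mathbb F_2^n$, and the product rule for expectations of independent variables. In particular, the count $2^{2^{n-1}-n}$ is an input to the proof in [3], whereas here it is a consequence.

**Sources of the ideas.** Identity (3) is an instance of the fact that a determinant is affine along a rank-one perturbation. This principle is familiar from work on expected characteristic polynomials by Marcus, Spielman and Srivastava [9] and by Hall, Puder and Sawin [6]. Alon and Kozma [1] used representation theory to prove a similar product formula for the probability that the interchange process is a single cycle. The matrix of the form $\langle\cdot,\cdot\rangle$ is the classical Hankel symmetrizer of a companion matrix (see [8]). No result from these works is needed above.
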